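# Exponential intensity statistics of resonance states and its breakdown on periodic orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The intensities of chaotic resonance states have been conjectured to fluctuate exponentially around a mean that depends on the decay rate. We prove an exponential law for every quantum map with partial escape under a random unitary perturbation whose strength may vanish in the semiclassical limit. The proof starts from the exact distribution of a resonance state at finite dimension. For ergodic maps the mean Husimi function is given by a Green function along the classical orbit. At non-periodic points this establishes the conjecture for all decay rates between the natural and the inverse one. At periodic points the conjecture fails, and we obtain the deviation in closed form. We also show that without a perturbation it cannot hold for arbitrary test states.

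## I. Introduction

Eigenstates of closed chaotic systems are well described by Gaussian random waves, whose intensities are exponentially distributed [1]. Unstable periodic orbits cause deviations known as scars [2]. Kaplan and Heller described these by Gaussian fluctuations under an energy-dependent envelope [3], and Kaplan extended the picture to systems with a small opening [4].

With escape from a classically large region, resonance states are far from uniform. They are described by conditionally invariant measures that depend on the decay rate $\gamma$ [5]. Clauß, Kunzmann, Bäcker, and Ketzmerick conjectured that the intensity on an arbitrary test state is exponentially distributed, with a mean depending on that state and on $\gamma$ [6]. They gave numerical support, proposed the mean for a random matrix model, and left the relation to scarring open. Later numerical work covers dielectric cavities, the three-disk system, and left-right representations [7]. Candidates for the mean were derived from a local random vector model, which is an assumption about the states [8,9].

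Rigorous results on Gaussian eigenvectors are available for non-Hermitian matrices with independent entries [10]. Fyodorov obtained the joint density of an eigenvalue and its eigenvector for additively deformed Ginibre matrices from the Kac–Rice formula [11]. These ensembles are not of the form of a unitary propagator times a prescribed reflection operator. We know of no published proof of the conjecture for that form.

In this paper we keep the propagator and the reflection operator arbitrary and multiply the propagator by a weak random unitary. We prove the exponential law, determine the mean, and show that its dependence on the phase of the resonance disappears away from periodic orbits but persists on them. The perturbation is essential for these proofs. Whether the conjecture holds at non-periodic points of an unperturbed map remains open.

Section II defines the model and Sec. III states the general theorems. Section IV applies them to the random matrix model and to chaotic maps, and Sec. V gives an outlook. All proofs are in the appendices.

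## II. Weakly perturbed quantum maps with escape

Let $U$ be any unitary matrix of dimension $N=1/h$, and let $R>0$ be a reflection operator with

$$
r_{\min}\le R^2\le 1,\qquad \tfrac1N\operatorname{tr}R^4-\big(\tfrac1N\operatorname{tr}R^2\big)^2\ge\sigma^2 .
$$

The constants $r_{\min},\sigma>0$ are fixed. The unperturbed map with escape is $K=UR$. We study the normalized resonance states

$$
WK\psi=z\psi,\qquad z=e^{-i\theta-\gamma/2},\qquad W=(a+V)(1+aV)^{-1},
\tag{1}
$$

where $0\le a<1$ and $V$ is Haar distributed on $\mathrm U(N)$.

The matrix $W$ is unitary and follows the Poisson kernel of scattering theory [12]. It couples each mode to a chaotic cavity with transmission probability $\epsilon=1-a^2$. For every unit vector, $\mathbb E\|(W-1)\varphi\|^2=2(1-a)$. Thus $a\to1$ is the limit of a vanishing perturbation, while $a=0$ gives the random matrix model of Ref. [6].

The mean density $\nu(z)$ of resonances and the distribution $P_z$ of a state with eigenvalue $z$ are defined by

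$$
\mathbb E\sum_{j=1}^N F(z_j,\psi_j)=\int d^2z\;\nu(z)\,\mathbb E_z F(z,\psi).
$$

Here $F$ is any bounded function that depends on $\psi$ only through its ray. We write $P_\gamma$ for the average of $P_z$ over $\theta$ with weight $\nu$. This is the ensemble of all states with decay rate $\gamma$.

Equation (1) is equivalent to

$$
VA\psi=B\psi,\qquad A=K-az,\qquad B=z-aK .
$$

The results are expressed through the matrices

$$
H_\xi=(1-\xi)B^\dagger B+\xi A^\dagger A,\qquad D=\partial_\xi H_\xi=\epsilon\,(R^2-|z|^2),\qquad 0<\xi<1 .
$$

With $\beta_1=a^2+\epsilon\xi$ and $\beta_2=1-\epsilon\xi$ one has

$$
\begin{aligned}
H_\xi&=\beta_1R^2+\beta_2|z|^2-a(\bar zK+zK^\dagger)\\
&=\beta_1\Big(K-\frac{az}{\beta_1}\Big)^\dagger\Big(K-\frac{az}{\beta_1}\Big)+\frac{\xi(1-\xi)\epsilon^2|z|^2}{\beta_1}.
\end{aligned}
\tag{2}
$$

Hence $\xi(1-\xi)\epsilon^2|z|^2\le H_\xi\le4$ for $|z|\le1$.

The function $\Lambda(\xi,z)=\ln\det H_\xi$ is strictly concave in $\xi$. Let $\xi_*(z)$ be its maximizer on $[0,1]$. If $0<\xi_*<1$, it solves $\operatorname{tr}H_\xi^{-1}D=0$. For a test state $\varphi$ we then define the intensity and its predicted mean,

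$$
I_\varphi=|\langle\varphi|\psi\rangle|^2,\qquad
\mu(\varphi,z)=\frac{\langle\varphi|H_{\xi_*}^{-1}|\varphi\rangle}{\operatorname{tr}H_{\xi_*}^{-1}} .
\tag{3}
$$

## III. Theorems on intensity statistics

For fixed $z$ choose a basis $b_1,\dots,b_N$, in general not orthogonal, that diagonalizes the quadratic forms $H_{1/2}$ and $D$ simultaneously. Then $\langle b_i|H_\xi|b_j\rangle=h_i(\xi)\delta_{ij}$ with affine functions $h_i$. For independent standard complex Gaussians $g_i$, the vector

$$
\chi_\xi=\sum_i \frac{g_i}{\sqrt{h_i(\xi)}}\,b_i
$$

is Gaussian with covariance $H_\xi^{-1}$. Write $\langle X\rangle=\langle\chi_\xi|X|\chi_\xi\rangle$ and

$$
X_1=\partial_{\bar z}\partial_zH-(\partial_{\bar z}H)H^{-1}\partial_zH,\quad
X_2=DH^{-1}D,\quad
X_3=\partial_zD-DH^{-1}\partial_zH .
$$

The function $f(\xi)=\langle D\rangle=\sum_i|g_i|^2h_i'/h_i$ has derivative $-\langle X_2\rangle<0$. It therefore has at most one zero $\xi(g)$ in $(0,1)$. At this zero set

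$$
\Omega=\langle X_1\rangle+\frac{|\langle X_3\rangle|^2}{\langle X_2\rangle},
$$

and set $\Omega=0$ if there is no zero.

**Theorem 1 (exact distribution).** *For all $N\ge2$, $U$, and $a$,*

$$
\mathbb E\sum_jF(z_j,\psi_j)=\frac1\pi\int d^2z\;\mathbb E_g\big[\Omega\,F(z,\chi_{\xi(g)})\big].
\tag{4}
$$

We use Eq. (4) to define $\nu(z)$ and $P_z$ at every $z$. A resonance state is thus a weighted Gaussian vector in which a single parameter is adjusted to satisfy the balance $\|R\psi\|^2=e^{-\gamma}$.

Replacing quadratic forms by their expectations suggests the density

$$
\bar\nu(z)=\frac1\pi\Big(\Lambda_{z\bar z}+\frac{|\Lambda_{\xi z}|^2}{|\Lambda_{\xi\xi}|}\Big)\Big|_{\xi=\xi_*},
$$

where subscripts denote derivatives. The next theorem justifies this replacement.

**Theorem 2 (exponential law).** *There are an absolute constant $c_1$ and a constant $c_0(r_{\min},\sigma)$ with the following property. Let $0<\xi_*(z)<1$, put $\Delta=\epsilon\,\xi_*(1-\xi_*)$, and suppose that*

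$$
\mathcal E:=c_0\,\Delta^{-c_1}N^{-1/3}\le1 .
$$

*(a) The density satisfies $|\nu(z)/\bar\nu(z)-1|\le\mathcal E$.*

*(b) For every $\varphi\neq0$ and $w\ge0$,*

$$
\big|P_z\big[I_\varphi/\mu(\varphi,z)>w\big]-e^{-w}\big|\le\mathcal E .
$$

*The first two moments of $I_\varphi/\mu$ differ from $1$ and $2$ by at most $\mathcal E$.*

*(c) For orthonormal $\varphi_1,\dots,\varphi_L$, the histogram of a single state satisfies*

$$
\mathbb E_z\Big|\tfrac1L\#\{l:I_{\varphi_l}>w\,\mu(\varphi_l,z)\}-e^{-w}\Big|\le c_0\Delta^{-c_1}\big(N^{-1/3}+L^{-1/2}\big).
$$

The proof also shows that any fixed number of amplitudes are jointly Gaussian, up to a common phase, with covariance $H_{\xi_*}^{-1}/\operatorname{tr}H_{\xi_*}^{-1}$. This supplies the distinguished basis sought for the random vector model of Ref. [6]: it is the eigenbasis of $H_{\xi_*}$.

The condition on $\Delta$ holds for almost all resonances, whatever the propagator.

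**Theorem 3 (almost all states).** *The expected fraction of resonances at which Theorem 2 does not apply with $\mathcal E\le N^{-1/4}$ is at most*

$$
\frac{c_2}{\epsilon\ln N},
$$

*where $c_2$ depends only on $r_{\min}$ and $\sigma$.*

The perturbation may therefore vanish as $N\to\infty$, provided $\epsilon\ln N\to\infty$. For a chaotic map this means that the time $1/\epsilon$ between scattering events is short compared with the Ehrenfest time.

## IV. Results for specific systems

### A. Random matrix model with partial escape

For $a=0$ one has $H_\xi=e^{-\gamma}[1+\xi(e^\gamma R^2-1)]$. The slopes of $\Lambda/N$ at $\xi=0$ and $\xi=1$ are $e^{\gamma-\gamma_{\rm nat}}-1$ and $1-e^{\gamma_{\rm inv}-\gamma}$, where

$$
e^{-\gamma_{\rm nat}}=\tfrac1N\operatorname{tr}R^2,\qquad e^{\gamma_{\rm inv}}=\tfrac1N\operatorname{tr}R^{-2}.
$$

The curvature of $\Lambda/N$ is bounded, so $\Delta$ is of order one when $\gamma$ stays strictly inside $(\gamma_{\rm nat},\gamma_{\rm inv})$. Theorem 2 then gives the exponential law with error $O(N^{-1/3})$ and

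$$
\mu(\varphi,z)=\frac1N\Big\langle\varphi\Big|\frac1{1+\xi_*(e^\gamma R^2-1)}\Big|\varphi\Big\rangle .
$$

This proves both the conjecture and the density proposed in Ref. [6] for this model. The equation for $\xi_*$ is that of the radial eigenvalue distribution of Haagerup and Larsen [13].

### B. Chaotic maps with partial escape

Let $U$ quantize an invertible area-preserving map $M$ of the torus, and let $R$ quantize $\sqrt r$ with $r_{\min}\le r\le1$. Write $r_n=r(M^nx)$. The classical decay rates are

$$
\gamma_{\rm nat}=-\limsup_n\tfrac1n\ln\!\int r_1\cdots r_n\,dx,\qquad
\gamma_{\rm inv}=\limsup_n\tfrac1n\ln\!\int\frac{dx}{r_1\cdots r_n},
$$

and $\gamma_{\rm typ}=-\int\ln r\,dx$.

Let $\alpha_x$ be the symmetric coherent state at $x$, so that $N\int|\alpha_x\rangle\langle\alpha_x|\,dx\to1$ in norm. Put $C_n=\langle\alpha_x|U^n|\alpha_x\rangle$. We call $x$ *admissible* if, for each fixed $n\in\mathbb Z$ and $N\to\infty$,

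$$
\|(R-\sqrt{r_n})\,U^n\alpha_x\|\to0,\qquad\text{and}\qquad C_n\to0\ \text{ if }M^nx\ne x .
\tag{5}
$$

We assume that almost every point is admissible. For smooth maps and for baker maps, fixed-time propagation of Gaussian wave packets [14] gives Eq. (5) whenever the orbit of $x$ avoids the discontinuities of $M$ and $r$.

To each orbit we attach the tridiagonal matrix $J_x$ on $\ell^2(\mathbb Z)$ with

$$
J_x(n,n)=\beta_1r_n+\beta_2e^{-\gamma},\qquad
J_x(n,n+1)=J_x(n+1,n)=-a\sqrt{e^{-\gamma}r_n}.
$$

Its inverse $G_x$ is a purely classical Green function that depends on $\xi$, $\gamma$, and $a$.

**Theorem 4 (mean intensity and the conjecture).** *Let $M$ be ergodic, and fix $a<1$ and $\gamma$ with*

$$
\gamma_{\rm nat}+|\ln a^2|<\gamma<\gamma_{\rm inv}-|\ln a^2| .
$$

*Then the equation*

$$
\int\big(r(x)-e^{-\gamma}\big)\,G_x(0,0)\,dx=0
\tag{6}
$$

*has a unique solution $\xi_\gamma\in(0,1)$. At this solution define*

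$$
\bar G=\int G_x(0,0)\,dx,\qquad \rho_\gamma(x)=G_x(0,0)/\bar G .
$$

*As $N\to\infty$ the following hold.*

*(a) Theorem 2 applies on the whole circle $|z|^2=e^{-\gamma}$ with $\mathcal E=O(N^{-1/3})$, and $\theta$ becomes uniformly distributed.*

*(b) For admissible $x$, uniformly in $\theta$,*

$$
N\mu(\alpha_x,z)=\frac1{\bar G}\sum_{n\in\mathbb Z}G_x(n,0)\,e^{in\theta}\,C_n+o(1).
\tag{7}
$$

*(c) For admissible non-periodic $x$, the scaled Husimi function $NI_{\alpha_x}/\rho_\gamma(x)$ converges under $P_\gamma$ to the exponential distribution with mean one.*

*(d) With probability tending to one, $\|(K-z)\psi\|\le\bar G^{-1/2}+1-a+o(1)$. For $a\to1$ one has $\bar G\to\infty$. If $\gamma\neq\gamma_{\rm typ}$, then also $\rho_\gamma(x)\to0$ for almost every $x$.*

Part (c) is the conjecture of Ref. [6] for the Husimi function, with an explicit mean at each point. Taking $a$ close to one covers every $\gamma\in(\gamma_{\rm nat},\gamma_{\rm inv})$.

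Part (d) shows that in this limit the states solve the eigenvalue equation of the unperturbed map up to a vanishing error. For $\gamma\ne\gamma_{\rm typ}$ their mean density concentrates on a vanishing fraction of phase space, since its integral remains one.

### C. Periodic orbits

Let $x$ lie on a hyperbolic orbit of minimal period $k$ that avoids the discontinuities. Denote its monodromy matrix by $\mathcal M$ and its decay rate by $\gamma_{\rm po}=-\frac1k\sum_{n=1}^k\ln r_n$. The returning wave packet is squeezed by $\mathcal M^l$ [2,14], so

$$
|C_{lk}|^2\to S_l:=\frac{2}{\sqrt{2+\operatorname{tr}[(\mathcal M^l)^T\mathcal M^l]}} .
$$

If the stable and unstable directions are orthogonal, then $S_l=1/\cosh(l\lambda)$, where $\lambda$ is the instability exponent per period.

**Theorem 5 (scars).** *Under the assumptions of Theorem 4 there is $\kappa\in(0,1)$ such that $\tilde I=NI_{\alpha_x}/\rho_\gamma(x)$ satisfies*

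$$
P_\gamma[\tilde I>w]=\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{-w/\Phi(\theta)}+o(1),\qquad
\Phi(\theta)=\sum_{l\in\mathbb Z}\kappa^{|l|}e^{ilk\theta}C_{lk}.
$$

*The mean of $\tilde I$ tends to $1$ and its second moment to $2\sum_l\kappa^{2|l|}S_l>2$. No rescaling of $\tilde I$ converges to the exponential distribution. The deviation survives as the perturbation vanishes:*

$$
\lim_{a\to1}\lim_{N\to\infty}\frac{\mathbb E_\gamma\tilde I^2}{(\mathbb E_\gamma\tilde I)^2}
=2\sum_{l\in\mathbb Z}e^{-|l|k\,|\gamma-\gamma_{\rm po}|}\,S_l .
\tag{8}
$$

At $\gamma=\gamma_{\rm po}$, Eq. (8) reduces to the enhancement found by Kaplan and Heller for closed systems [3]. For other decay rates each return is suppressed exponentially by the mismatch between the decay of the state and that of the orbit.

As an example take the triadic baker map of Ref. [6], with reflectivities $(1,0.2,1)$. The point $(1/8,3/8)$ has period two, $\mathcal M=\operatorname{diag}(9,1/9)$, and $\gamma_{\rm po}=\frac12\ln5\in(\gamma_{\rm nat},\gamma_{\rm inv})$. At this decay rate Eq. (8) gives $2.99$ instead of $2$.

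The point $(1/2,1/2)$ tested in Ref. [6] for the standard map also has period two, with

$$
\mathcal M=\begin{pmatrix}-49&12\\200&-49\end{pmatrix},\qquad S_1\approx0.0094 .
$$

There the right side of Eq. (8) is at most $2.04$, consistent with the absence of a visible deviation.

### D. Unperturbed maps

The need for a phase-dependent mean is not caused by the perturbation.

**Proposition 6.** *For any sequence of matrices $K$, consider sets of eigenstates with $|z|\to\varrho>0$ uniformly, whose phases do not concentrate at one value along any subsequence. Let $\varphi$ be any test state and*

$$
\varphi_j=\big(K^\dagger/\varrho+e^{2\pi ij/3}\big)\varphi,\qquad j=0,1,2 .
$$

*Then the intensities on $\varphi,\varphi_0,\varphi_1,\varphi_2$, each scaled by a constant, cannot all converge to the exponential distribution.*

Schenck proved that for smooth ergodic maps with smooth nonvanishing reflectivity, all but $o(N)$ decay rates converge to $\gamma_{\rm typ}$ and the phases equidistribute (Theorem 1.2 of Ref. [15]). A slowly shrinking window around $\gamma_{\rm typ}$ therefore satisfies the hypothesis. For every such deterministic map, the conjecture for arbitrary test states is false. If $\varphi$ is a coherent state at a fixed point, all four states are localized at that point.

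## V. Conclusion and outlook

Under a weak unitary perturbation, resonance intensities are exponentially distributed at fixed complex eigenvalue. This holds for almost all states of any map with partial escape. For ergodic maps the mean Husimi function depends on the decay rate alone at non-periodic points, which gives the conjectured law. At periodic points it also depends on the phase, with the scar strength of Eq. (8).

Several questions remain. (i) The perturbation breaks time-reversal symmetry, and a symmetric version needs a different determinant average. (ii) At a fixed test state our distributions include the ensemble average, whereas Theorem 2(c) concerns individual states. (iii) We have not determined the weak limit of $\rho_\gamma$ for $a\to1$, nor whether it agrees with the measure proposed in Ref. [9].

## Appendix A: Exact distribution

We prove Theorem 1. The use of the Kac–Rice formula for eigenpairs follows Ref. [11]. The determinant average below is a variant of the one by Fyodorov and Khoruzhenko [16]. In this appendix a prime on $A$, $B$, $L$, or $T$ denotes $\partial_z$, and $\langle X\rangle=\psi^\dagger X\psi$ for a unit vector $\psi$.

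*Counting eigenpairs.* The spectrum of $WK$ is almost surely simple. Indeed, its discriminant is real-analytic in $V$, and it is nonzero when $WU$ is diagonal with distinct phases in an eigenbasis of $R$.

Eigenpairs are the zeros of $L(z)\psi$, with $L=B-VA$, on $\mathbb C\times\mathbb{CP}^{N-1}$. We repeatedly use

$$
aA+B=\epsilon z,\qquad A+aB=\epsilon K .
\tag{A1}
$$

At a zero, $s:=\|A\psi\|=\|B\psi\|$ is positive by Eq. (A1). Varying $V$ moves $VA\psi$ in all directions along a sphere, and varying $|z|$ changes $\|A\psi\|^2-\|B\psi\|^2=\langle D\rangle$. Thus $(V,z,\psi)\mapsto L\psi$ is a submersion at its zeros, and the coarea formula yields the Kac–Rice formula.

The density of $VA\psi$ at $B\psi$ is $(N-1)!\,\pi^{-N}s^{2-2N}\delta(\langle D\rangle)$. The volume of $\mathbb{CP}^{N-1}$ is $\pi^{N-1}/(N-1)!$. With $d\psi$ the uniform probability measure,

$$
\mathbb E\sum_jF=\frac1\pi\int d^2z\int d\psi\;F\,s^{2-2N}\,\delta(\langle D\rangle)\,\mathcal J ,
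\tag{A2}
$$

where

$$
\mathcal J=\mathbb E\big[\,|\det(\tilde B-V\tilde A)|^2\;\big|\;VA\psi=B\psi\big].
$$

Here $\tilde A$ equals $A$ on $\psi^\perp$ and maps $\psi$ to $A'\psi$. The matrix $\tilde B$ is defined likewise.

*Haar average.* Put $\hat x=A\psi/s$ and $\hat y=B\psi/s$. In bases starting with these vectors, the conditioned matrix is $V=1\oplus V_1$, with $V_1$ Haar distributed on $\mathrm U(N-1)$. The first row of $\tilde B-V\tilde A$ is $\ell=\hat y^\dagger\tilde B-\hat x^\dagger\tilde A$. The other rows have the form $P-V_1Q$.

Expand the determinant in the minors of $V_1$. Minors of order $j$ are matrix elements of the irreducible representation $\wedge^j\mathbb C^{N-1}$. By Schur orthogonality all minors are orthogonal, with mean square

$$
\binom{N-1}{j}^{-1}=N\int_0^1\xi^j(1-\xi)^{N-1-j}d\xi .
$$

The Cauchy–Binet formula resums the result to

$$
\mathcal J=N\int_0^1\big[\det(\Gamma+\ell^\dagger\ell)-\det\Gamma\big]d\xi,\qquad
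\Gamma=(1-\xi)P^\dagger P+\xi Q^\dagger Q .
\tag{A3}
$$

*Evaluation.* Introduce

$$
T=\begin{pmatrix}\sqrt{1-\xi}\,B\\ \sqrt\xi\,A\end{pmatrix},\quad
u=\begin{pmatrix}\sqrt{1-\xi}\,\hat y\\ \sqrt\xi\,\hat x\end{pmatrix},\quad
v=\begin{pmatrix}\sqrt\xi\,\hat y\\ -\sqrt{1-\xi}\,\hat x\end{pmatrix}.
$$

Then $T^\dagger T=H$, $T\psi=su$, and $u,v$ are orthonormal. Let $\tilde T$ be built in the same way from $\tilde A,\tilde B$, and put $Z=(1-uu^\dagger)\tilde T$. One has

$$
\Gamma=Z^\dagger(1-vv^\dagger)Z,\qquad v^\dagger Z=\sqrt{\xi(1-\xi)}\,\ell .
$$

Since $\det(\Gamma+t\ell^\dagger\ell)$ is affine in $t$, the bracket in Eq. (A3) equals

$$
\frac{\det(Z^\dagger Z)\,\|\Pi_Zv\|^2}{\xi(1-\xi)},
$$

where $\Pi_Z$ projects onto the range of $Z$.

Let $\Pi=TH^{-1}T^\dagger$ and $\eta=(1-\Pi)T'\psi$. The range of $Z$ is the orthogonal sum of $\operatorname{ran}T\ominus\mathbb Cu$ and $\mathbb C\eta$. Gram–Schmidt orthogonalization gives

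$$
\det Z^\dagger Z=\frac{\det H}{s^2}\|\eta\|^2,\qquad
\|\Pi_Zv\|^2=\|\Pi v\|^2+\frac{|v^\dagger\eta|^2}{\|\eta\|^2}.
$$

Using $\partial_zH=T^\dagger T'$ and $T^\dagger v=-\sqrt{\xi(1-\xi)}\,D\psi/s$, we find

$$
\|\eta\|^2=\langle X_1\rangle,\quad
\|\Pi v\|^2=\frac{\xi(1-\xi)}{s^2}\langle X_2\rangle,\quad
v^\dagger\eta=-\frac{\sqrt{\xi(1-\xi)}}{s}\langle X_3\rangle .
$$

On the support of the delta function $s^2=\langle H\rangle$. Equation (A2) thus becomes

$$
\frac N\pi\int d^2z\int_0^1d\xi\int d\psi\;\frac{\det H}{\langle H\rangle^N}\;
\delta(\langle D\rangle)\,\frac{\langle X_1\rangle\langle X_2\rangle+|\langle X_3\rangle|^2}{\langle H\rangle}\,F .
$$

The factor $\det H/\langle H\rangle^N$ is the density of the ray of $\chi_\xi$. The remaining integrand is scale invariant, so it can be evaluated at $\chi_\xi$, where $\langle H\rangle=\|g\|^2$. This norm is independent of the ray and has mean $N$, so the factor $N/\langle H\rangle$ can be dropped. Integrating $\delta(f(\xi))$ over $\xi$ divides by $\langle X_2\rangle$, which proves Eq. (4).

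We also need a second form of $X_1$. As $A$ and $B$ commute, the orthogonal complement of $\operatorname{ran}T$ is the range of the matrix with blocks $\sqrt\xi A^\dagger$ and $-\sqrt{1-\xi}B^\dagger$. Together with Eq. (A1) this gives

$$
X_1=T'^\dagger(1-\Pi)T'=\xi(1-\xi)\epsilon^2K^\dagger\tilde H^{-1}K,\qquad
\tilde H=(1-\xi)BB^\dagger+\xi AA^\dagger .
\tag{A4}
$$

The matrix $\tilde H$ has the form (2) with the two factors interchanged. It therefore has the same spectrum as $H$.

## Appendix B: Exponential law

We prove Theorem 2. The condition $0<\xi_*<1$ implies $r_{\min}\le|z|^2\le1$, since otherwise $D$ is definite. The symbol $\mathcal C$ denotes bounds of the form $\text{const}\cdot\Delta^{-\text{const}}$, with an absolute exponent, which may change from line to line. For large $c_0,c_1$, the hypothesis $\mathcal E\le1$ makes each $\mathcal CN^{-1/3}$ below small.

Put $m=\xi_*(1-\xi_*)$ and normalize the basis so that $h_i(\xi)=1+(\xi-\xi_*)d_i$. Positivity of $h_i$ on $(0,1)$ gives $|d_i|\le1/m$. At $\xi_*$ one has $\sum_id_i=0$, and $H\le4$ together with Eq. (A4) gives

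$$
\operatorname{tr}H^{-1}\ge\frac N4,\quad
\operatorname{tr}H^{-1}X_2=\sum_id_i^2\ge\frac{N\epsilon^2\sigma^2}{16},\quad
\operatorname{tr}H^{-1}X_1\ge\frac{Nm\epsilon^2r_{\min}}{16}.
\tag{B1}
$$

The traces of $H^{-1}X_1$, $H^{-1}X_2$, $H^{-1}X_3$ are $\Lambda_{z\bar z}$, $-\Lambda_{\xi\xi}$, $\Lambda_{\xi z}$. In particular $\bar\nu\ge N/\mathcal C$.

*The typical event.* On the interval $|\xi-\xi_*|\le m/2$ one has $\frac12\le h_i\le\frac32$ and $\|H^{-1}\|\le\mathcal C$. For $X\in\{1,H,D,X_1,X_2,X_3\}$ we can therefore write

$$
\langle X\rangle=g^\dagger Q_X(\xi)g,\qquad \|Q_X\|+\|\partial_\xi Q_X\|\le\mathcal C,\qquad \operatorname{tr}Q_X=\operatorname{tr}H^{-1}X .
$$

Let $\mathcal G$ be the event that each of these six forms, evaluated at $\xi_*$, is within $\|Q_X\|N^{3/5}$ of its trace. By Bernstein's inequality, its complement has probability $O(e^{-cN^{1/5}})$.

On $\mathcal G$ we have $|f(\xi_*)|\le\mathcal CN^{3/5}$, while $-f'\ge N/\mathcal C$ throughout the interval. The zero $\xi(g)$ thus exists and satisfies

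$$
|\xi(g)-\xi_*|/m\le t:=\mathcal CN^{-2/5}.
$$

All six forms at $\xi(g)$ are then within $\mathcal CN^{3/5}$ of their traces at $\xi_*$. By Eq. (B1),

$$
\frac{\Omega}{\pi\bar\nu}=1+O(\mathcal CN^{-2/5}),\qquad
\frac{\|\chi_{\xi(g)}\|^2}{\operatorname{tr}H_{\xi_*}^{-1}}=1+O(\mathcal CN^{-2/5}).
\tag{B2}
$$

*The complement.* At any zero of $f$ one has $\|A\chi\|=\|B\chi\|=\|g\|$. Equation (A1) then gives $\epsilon|z|\|\chi\|\le2\|g\|$. Since $\|T'\|\le1$, $\|H^{-1/2}T^\dagger\|=1$, and $\partial_zD=-\epsilon\bar z$,

$$
\langle X_1\rangle\le\|\chi\|^2,\qquad
|\langle X_3\rangle|\le\|\chi\|\big(2\|g\|+\langle X_2\rangle^{1/2}\big).
$$

For all $\xi$ we have $h_i\le2/m$, so $\langle X_2\rangle\ge\frac{m^2}4\sum_id_i^2|g_i|^2$. By Eq. (B1) and $|d_i|\le1/m$, at least three indices, say $1,2,3$, have $d_i^2\ge1/\mathcal C$. Hence

$$
\Omega\le\frac{\mathcal C\|g\|^4}{|g_1|^2+|g_2|^2+|g_3|^2},\qquad \mathbb E_g\Omega^2\le\mathcal CN^4 .
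$$

By the Cauchy–Schwarz inequality, the complement of $\mathcal G$ contributes at most $\mathcal CN^2e^{-cN^{1/5}/2}$ to $\mathbb E_g\Omega$. With Eq. (B2) this proves (a). It also shows that weighting by $\Omega$ changes the law of $g$ by at most $\mathcal CN^{-2/5}$ in total variation.

*Amplitudes.* Put $y_i=\langle\varphi|b_i\rangle/\langle\varphi|H_{\xi_*}^{-1}|\varphi\rangle^{1/2}$, so that $\sum_i|y_i|^2=1$. The variables $Z_j=\sum_iy_i(md_i)^jg_i$ are Gaussian with variance at most one, and $Z_0$ is standard. The binomial series gives

$$
\frac{\langle\varphi|\chi_\xi\rangle}{\langle\varphi|H_{\xi_*}^{-1}|\varphi\rangle^{1/2}}
=\sum_{j\ge0}\binom{-1/2}{j}\Big(\frac{\xi-\xi_*}{m}\Big)^jZ_j .
$$

Choose $\psi=\chi_{\xi(g)}/\|\chi_{\xi(g)}\|$. On $\mathcal G$ we obtain

$$
\Big|\frac{\langle\varphi|\psi\rangle}{\sqrt{\mu(\varphi,z)}}-Z_0\Big|
\le Y:=\mathcal CN^{-2/5}|Z_0|+2\sum_{j\ge1}t^j|Z_j| .
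\tag{B3}
$$

The triangle inequality gives $(\mathbb E_gY^6)^{1/6}\le\mathcal CN^{-2/5}$. Therefore $Y\le N^{-1/3}$ except with probability $\mathcal CN^{-2/5}$. As $|Z_0|$ has a bounded density and $|Z_0|^2$ is exponential, the distribution bound in (b) follows.

The moment bounds follow from Eqs. (B2) and (B3) on $\mathcal G$, and from $I_\varphi/\mu\le\mathcal CN$ on its complement.

For (c), Eq. (B3) allows us to replace each indicator by that of the corresponding Gaussian $Z_0$, at an expected cost $\mathcal CN^{-1/3}$. If two standard complex Gaussians have correlation $\omega$, the Hille–Hardy expansion in Laguerre polynomials bounds the covariance of these indicators by $|\omega|^2$. Here

$$
\sum_{l,l'}|\omega_{ll'}|^2\le16\sum_{l,l'}|\langle\varphi_l|H^{-1}|\varphi_{l'}\rangle|^2\le16L\|H^{-1}\|^2 .
$$

The variance of the Gaussian histogram is thus at most $\mathcal C/L$, which proves (c).

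## Appendix C: Fraction of exceptional states

We prove Theorem 3. We may assume that $N$ is large and $\epsilon\ge1/\ln N$, since the claim is otherwise trivial. Constants $C$ depend only on $r_{\min}$ and $\sigma$.

For $0<s<1/2$, let $\xi_s(z)$ maximize $\Lambda$ on $[s,1-s]$. By strict concavity it is locally Lipschitz in $z$. The function $\Lambda_z(\xi_s(z),z)$ equals $N/z+O(|z|^{-2})$ at infinity. By Stokes' theorem, its $\bar z$ derivative integrates to $\pi N$.

On $\Xi_s=\{z:s<\xi_*(z)<1-s\}$, implicit differentiation shows that this derivative is $\pi\bar\nu$. Outside $\Xi_s$ it is $\Lambda_{z\bar z}$ almost everywhere. Consequently

$$
N=\int_{\Xi_s}\bar\nu\,d^2z+m_-(s)+m_+(s),\qquad
m_-(s)=\frac1\pi\int_{\xi_*\le s}\Lambda_{z\bar z}(s,z)\,d^2z ,
\tag{C1}
$$

and $m_+$ is the corresponding integral of $\Lambda_{z\bar z}(1-s,z)$ over $\xi_*\ge1-s$. Both are nonnegative. We bound them on average over $\ln s$.

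Equation (A4) and the Cauchy–Schwarz inequality give $\Lambda_{z\bar z}\le\xi\epsilon^2\operatorname{tr}H^{-2}$. By Eq. (A1),

$$
\tfrac12\epsilon^2|z|^2\le A^\dagger A+B^\dagger B=2H+(1-2\xi)D .
\tag{C2}
$$

Multiply on both sides by $H^{-1/2}$ and take traces of squares. This yields

$$
\frac{\Lambda_{z\bar z}}{\xi}\le\frac{4}{\epsilon^2|z|^4}\big(8N-2\Lambda_{\xi\xi}\big).
\tag{C3}
$$

Let $s_0<s_1=\epsilon/4$. Since $\Lambda_\xi\le0$ for $\xi\ge\xi_*$, the integral of $-\Lambda_{\xi\xi}$ from $\max(s_0,\xi_*)$ to $s_1$ is at most $-\Lambda_\xi(s_1,z)$ whenever $\xi_*\le s_1$. To bound this slope, differentiate Eq. (2):

$$
2\operatorname{Re}(z\Lambda_z)=N+(\beta_2-\beta_1)|z|^2\operatorname{tr}H^{-1}-\frac{\beta_1}{\epsilon}\Lambda_\xi .
$$

At $\xi=s_1$ one has $\beta_2\ge\beta_1\ge1/4$, so $-\Lambda_\xi\le8\epsilon|z||\Lambda_z|$.

The region $\xi_*\le s_1$ lies in $|z|^2\ge r_{\min}$. Integrating Eq. (C3) therefore gives

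$$
\int_{s_0}^{s_1}m_-(s)\frac{ds}s\le\frac C\epsilon\int_{|z|^2\ge r_{\min}}\frac{N+|z||\Lambda_z(s_1,z)|}{|z|^4}\,d^2z\le\frac{CN}\epsilon .
$$

For the last step, $\Lambda_z(s_1,\cdot)$ is the Cauchy transform of the positive measure $\pi^{-1}\Lambda_{z\bar z}\,d^2z$ of mass $N$. Moreover, the integral of $|z|^{-3}|z-z'|^{-1}$ over this region is bounded uniformly in $z'$.

The substitution $K\mapsto\sqrt{r_{\min}}\,K^{-1}$, $z\mapsto\sqrt{r_{\min}}/z$ preserves $r_{\min}\le K^\dagger K\le1$. It interchanges $A$ and $B$ up to the common right factor $\sqrt{r_{\min}}(zK)^{-1}$. Thus it replaces $\xi$ by $1-\xi$ and changes $\Lambda$ by a harmonic function of $z\ne0$. By conformal invariance of $\Lambda_{z\bar z}\,d^2z$, the same bound holds for $m_+$.

Choose $s_0=N^{-c}$, with $c>0$ so small that $\mathcal E\le N^{-1/4}$ on $\Xi_{s_0}$. For some $s\in[s_0,s_1]$ we then have

$$
m_-(s)+m_+(s)\le\frac{CN}{\epsilon\ln N}.
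$$

By Eq. (C1) and Theorem 2(a), the expected number of resonances in $\Xi_s\subset\Xi_{s_0}$ is at least $N[1-C/(\epsilon\ln N)]$. There are exactly $N$ resonances, which proves the theorem.

## Appendix D: Classical limit

We prove Theorems 4 and 5.

*Reduction to an orbit.* Define the weighted shift $K_x|n\rangle=\sqrt{r_n}\,|n+1\rangle$ on $\ell^2(\mathbb Z)$. By Eq. (5), $K$ and $K^\dagger$ act on the vectors $U^n\alpha_x$ as $K_x$ and $K_x^\dagger$ act on $|n\rangle$, up to errors that vanish in norm. For every noncommutative polynomial $P$, therefore,

$$
\langle\alpha_x|P(K,K^\dagger)|\alpha_x\rangle=\sum_n\langle n|P(K_x,K_x^\dagger)|0\rangle\,C_n+o(1).
\tag{D1}
$$

This extends to products containing $H^{-1}=\frac14\sum_j(1-H/4)^j$. By Eq. (2) the series converges geometrically, both for $K$ and for $K_x$. Its $j$th term connects only sites at distance at most $j$, so the sum over $n$ converges absolutely. The convergence is uniform in $\theta$ and locally uniform in $\xi\in(0,1)$.

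Replacing $K$ by $K_x$ in Eq. (2) gives $\Theta J_x\Theta^\dagger$, where $\Theta|n\rangle=e^{in\theta}|n\rangle$. Hence

$$
\langle\alpha_x|H^{-1}|\alpha_x\rangle=\sum_nG_x(n,0)\,e^{in\theta}C_n+o(1).
\tag{D2}
$$

By ergodicity almost every $x$ is non-periodic, so only $n=0$ survives when Eq. (D1) is integrated over $x$. The resolution of the identity then identifies the limits of all normalized traces.

In particular $N^{-1}\operatorname{tr}H^{-1}\to\int G_x(0,0)\,dx$, and $\Lambda_\xi/N$ tends to $\epsilon$ times the left side of Eq. (6). This limit is strictly decreasing in $\xi$, because $-\Lambda_{\xi\xi}\ge N\epsilon^2\sigma^2/16$. Conjugation by $\Theta$ shows that the limits of $\Lambda_{z\bar z}/N$, $\Lambda_{\xi\xi}/N$, and $|\Lambda_{\xi z}|/N$ do not depend on $\theta$.

*A divergence.* For $\zeta>0$ put $Y_x=K_x-\zeta$. We claim that, if $\gamma_{\rm nat}<-\ln\zeta^2<\gamma_{\rm inv}$,

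$$
\lim_{\delta\downarrow0}\int\langle0|(Y_x^\dagger Y_x+\delta)^{-1}|0\rangle\,dx=\infty .
\tag{D3}
$$

By the spectral theorem, the integrand increases to the smallest $\|u\|^2$ among the solutions of $Y_x^\dagger u=|0\rangle$. The limit is infinite if there is no square-summable solution. The equation reads $\sqrt{r_n}\,u_{n+1}-\zeta u_n=\delta_{n0}$. Its solutions satisfy

$$
\|u\|^2=|u_1|^2Z_++|u_0|^2Z_-,\qquad \sqrt{r_0}\,u_1-\zeta u_0=1,
\tag{D4}
$$

with

$$
Z_+=\sum_{n\ge0}\frac{\zeta^{2n}}{r_1\cdots r_n},\qquad
Z_-=\sum_{n\ge0}\frac{r_{-1}\cdots r_{-n}}{\zeta^{2n}} .
$$

The sets $\{Z_\pm<\infty\}$ are invariant, so each has measure zero or one. They cannot both have measure one. Otherwise the $n$th terms of both series would tend to zero in measure, although one is distributed like the reciprocal of the other.

If $Z_+=\infty$ almost everywhere, then $u_1=0$ and $\|u\|^2=Z_-/\zeta^2$. If $Z_-=\infty$ almost everywhere, then $u_0=0$ and $\|u\|^2\ge Z_+$. By the definitions of $\gamma_{\rm nat}$ and $\gamma_{\rm inv}$, both $Z_-$ and $Z_+$ have infinite integral. Monotone convergence proves Eq. (D3).

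*Proof of Theorem 4.* Equation (C2), together with $(1-\xi)B^\dagger B\le H$ and $\xi A^\dagger A\le H$, gives

$$
\frac{\epsilon^2|z|^2}{2}\operatorname{tr}H^{-1}-\frac{2N}{1-\xi}\;\le\;\Lambda_\xi\;\le\;\frac{2N}{\xi}-\frac{\epsilon^2|z|^2}{2}\operatorname{tr}H^{-1}.
$$

Moreover $H\le B^\dagger B+4\xi$ and $H\le A^\dagger A+4(1-\xi)$, and the same holds with $K_x$ in place of $K$. Equation (D3), with $\zeta=|z|/a$ and $\zeta=a|z|$, shows that $\int G_x(0,0)\,dx$ diverges as $\xi\to0$ and as $\xi\to1$.

The left side of Eq. (6) thus decreases from $+\infty$ to $-\infty$ and has a unique zero $\xi_\gamma$. It follows that $\xi_*\to\xi_\gamma$ uniformly in $\theta$, so $\Delta$ stays bounded below. The limit of $\bar\nu/N$ is positive and independent of $\theta$, which proves (a). Equation (D2) gives (b). At a non-periodic point only $n=0$ remains in Eq. (7), and Theorem 2 gives (c).

For (d), Appendix B shows that $\|B\psi\|^2=\|g\|^2/\|\chi\|^2\to1/\bar G$ in probability. Also $\|(K-z)\psi\|\le\|B\psi\|+1-a$. With $\zeta=|z|$ one has $J_x=Y_x^\dagger Y_x+O(\epsilon)$ uniformly in $\xi$. Hence Eq. (D3) gives $\bar G\to\infty$ for $a\to1$.

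Finally, Eq. (2) gives $J_x\ge\beta_1Y_x^\dagger Y_x$ with $\zeta=a|z|/\beta_1$, which tends to $|z|$. By Eq. (D4),

$$
G_x(0,0)\le\beta_1^{-1}\min\big(Z_+/r_{\min},\,Z_-/\zeta^2\big).
$$

For $\gamma\ne\gamma_{\rm typ}$, Birkhoff's theorem shows that for almost every $x$ one of the two series stays bounded as $a\to1$. Thus $\rho_\gamma(x)\to0$.

*Proof of Theorem 5.* At a periodic point $J_x$ has period $k$. The sequence $G_x(n,0)$, $n\ge0$, is a square-summable solution of a three-term recurrence. Such a solution is unique up to a factor, because the Wronskian is constant. A shift by $k$ therefore multiplies it by a number $\kappa$ with $|\kappa|<1$.

The Neumann series shows that all entries of $G_x$ are positive, so $\kappa>0$. Symmetry and periodicity give

$$
G_x(lk,0)=\kappa^{|l|}G_x(0,0).
$$

Equation (7) becomes $N\mu=\rho_\gamma(x)\Phi(\theta)+o(1)$. The function $\Phi$ is an expectation value of the Poisson kernel of $e^{ik\theta}U^k$. It thus lies between $(1-\kappa)/(1+\kappa)$ and the reciprocal of this number.

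Theorems 2(b) and 4(a) now give the stated mixture, and Parseval's identity gives its second moment. The mixtures have uniformly bounded third moments. Every subsequential limit therefore has mean one and second moment larger than two, so it is not exponential.

The number $\kappa$ is the smaller eigenvalue of the transfer matrix over one period, which has determinant one. For $a\to1$ the recurrence tends to that of $Y_x^\dagger Y_x$ with $\zeta=|z|$. This has the solution $u_{n+1}=\sqrt{r_n}\,u_n/|z|$, with multiplier $e^{k(\gamma-\gamma_{\rm po})/2}$. By continuity,

$$
\kappa^2\to e^{-k|\gamma-\gamma_{\rm po}|}.
$$

The $S_l$ are summable for a hyperbolic orbit, and Eq. (8) follows.

## Appendix E: Obstruction for unperturbed maps

We prove Proposition 6. The eigenvalue equation gives

$$
I_{\varphi_j}=|z/\varrho+e^{-2\pi ij/3}|^2\,I_\varphi .
$$

Suppose that all four scaled intensities converge to the exponential distribution. Along a subsequence, the scaled $I_\varphi$ and $z/\varrho$ converge jointly in distribution to $(E,\omega)$. Here $E$ is exponential with mean one and $|\omega|=1$.

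Each $E_j=|\omega+e^{-2\pi ij/3}|^2E$ is then exponential or identically zero, so $\mathbb EE_j^2=2(\mathbb EE_j)^2$. Averaging over $j$ gives

$$
\frac13\sum_j\mathbb EE_j^2=6\,\mathbb EE^2=12,\qquad
\frac13\sum_j(\mathbb EE_j)^2=4+2\,|\mathbb E(\omega E)|^2 .
$$

Hence $|\mathbb E(\omega E)|=1=\mathbb EE$. Since $E>0$ almost surely, $\omega$ is constant. This contradicts the hypothesis on the phases.
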